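\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{\bf\normalsize DAVIES' THEOREM IN THE PROJECTIVE HIERARCHY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\lh}{lh}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\one}{\mathbf 1}

\newcommand{\Sec}[1]{\refstepcounter{section}%
\section*{\centering\normalsize\sc \S\thesection. #1}}
\newtheoremstyle{main}{}{}{\itshape}{\parindent}{\scshape}{.}{ }{}
\newtheoremstyle{sub}{}{}{\itshape}{\parindent}{\scshape}{.}{ }%
{\thmnumber{#2. }\thmname{#1}}
\theoremstyle{main}
\newtheorem{theorem}{Theorem}
\theoremstyle{sub}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
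\newtheorem{question}{Question}
\newcommand{\head}[1]{\medskip\refstepcounter{lemma}\thelemma. {\it #1}}

\begin{document}
\maketitle

\begin{abstract}
T\"ornquist and Weiss characterized $\R\subseteq L$ by the existence
of $\Sigma^1_2$ Davies representations. We answer both of their
questions: the sums need only converge pointwise, and the terms need
not be uniformly definable. Moreover, only one factor of each term
has to be definable. If $\omega_1^L=\omega_1$, their theorem extends
to every projective level, with a strongly $\Delta^1_n$ well-ordering
in place of constructibility. Without this hypothesis the extension
can fail for all $n\geq3$ at once, in a model with no ordinal
definable well-ordering of $\R$.
\end{abstract}

\Sec{Introduction}

A \emph{Davies representation} of a function $f:\R\times\R\to\R$ is
an identity
\begin{equation}\label{rep}
f(x,y)=\sum_{k=0}^\infty g_k(x)h_k(y)
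\end{equation}
in which, for each pair $(x,y)$, all but finitely many terms vanish.
Davies \cite{davies} showed that CH holds exactly when all functions
can be written in this way. The finiteness requirement matters:
Shelah \cite{shelah} obtained pointwise convergent representations of
all functions from Martin's Axiom (see also \cite{rs}).

Call a function $\Sigma^1_n$ if its graph is lightface $\Sigma^1_n$,
and call the representation \eqref{rep} $\Sigma^1_n$ if
$(x,k)\mapsto g_k(x)$ and $(y,k)\mapsto h_k(y)$ are $\Sigma^1_n$.
T\"ornquist and Weiss \cite{tw1} proved the equivalence of (1) and
(2) in the theorem below. Other equivalents of CH were later given
$\Sigma^1_2$ versions in \cite{tw2,steila,an}. Two questions were
left open in \cite{tw1}: whether uniformity in $k$ is needed to
derive $\R\subseteq L$ from a Davies representation of $e^{xy}$, and
whether the equivalence remains true for pointwise convergent sums.

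Identify $2^\omega$ with the Cantor set in $\R$, let
$x\mapsto((x)_i)_{i\in\omega}$ be a recursive homeomorphism of
$2^\omega$ onto $(2^\omega)^\omega$, and let $W$ be the
$\sigma$-compact set
$\{(x,y)\in 2^\omega\times2^\omega:(\exists i)\ y=(x)_i\}$.

\begin{theorem}\label{t1}
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\R\subseteq L$.
\item Each $\Sigma^1_2$ function has a $\Sigma^1_2$ Davies
representation.
\item Each $\Sigma^1_2$ function has a pointwise convergent
$\Sigma^1_2$ representation.
\item $\one_W$ has a pointwise convergent representation in which
each individual $h_k$ is $\Sigma^1_2$ and the $g_k$ are arbitrary.
\item $e^{xy}$ has a Davies representation in which each individual
$h_k$ is $\Sigma^1_2$ and the $g_k$ are arbitrary.
\end{enumerate}
\end{theorem}

This answers both questions. Most of the paper concerns the higher
levels. A $\Delta^1_n$ well-ordering of $\R$ is \emph{strongly}
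$\Delta^1_n$ if it has type $\omega_1$ and the relation ``$v$
enumerates the predecessors of $x$'' is $\Sigma^1_n$. By
\cite[Theorem 2]{tw1}, such a well-ordering yields $\Sigma^1_n$
Davies representations of all $\Sigma^1_n$ functions. Beyond $n=2$,
the converse is treated there only under additional hypotheses, which
include $\Sigma^1_n$ uniformization and, for $n=3$, a measurable
cardinal. We identify exactly what has to be added. By a
\emph{$\Sigma^1_n$ sequence} we mean an injection $\omega_1\to\R$
that is $\Sigma_{n-1}$ definable without parameters over $\HC$, the
hereditarily countable sets.

\begin{theorem}\label{t2}
For every $n\geq2$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item There is a strongly $\Delta^1_n$ well-ordering of $\R$.
\item There is a $\Sigma^1_n$ sequence, and each $\Sigma^1_n$
function has a $\Sigma^1_n$ Davies representation.
\item There is a $\Sigma^1_n$ sequence, and $e^{xy}$ has a Davies
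representation in which $(y,k)\mapsto h_k(y)$ is $\Sigma^1_n$.
\end{enumerate}
If $\omega_1^L=\omega_1$, the sequence may be omitted from {\rm(2)}
and {\rm(3)}.
\end{theorem}

For $n=2$ the sequence can always be omitted. Our main construction
shows that this is so for no larger $n$.

\begin{theorem}\label{t3}
There is a generic extension of $L$ in which
\begin{enumerate}[\rm(1)]
\item for all $n\geq3$, each $\Sigma^1_n$ function has a $\Sigma^1_n$
Davies representation;
\item $\mathrm{HOD}=L$ and $\omega_1=\omega_2^L$, so that no
uncountable set of reals has an ordinal definable well-ordering.
\end{enumerate}
\end{theorem}

That model does have a well-ordering of $\R$ definable from a real
parameter. If the representations are not required to be projective,
parameters can be dealt with too.

\begin{theorem}\label{t4}
The following theory is equiconsistent with {\rm ZFC} plus an
inaccessible cardinal: {\rm ZF + DC} + ``every $f:\R\times\R\to\R$
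has a Davies representation'' + ``there is no injection
$\omega_1\to\R$''.
\end{theorem}

{\it Organization}: \S2 gives a formula for Davies representations
that uses no well-ordering. Theorems \ref{t1} and \ref{t2} are proved
in \S3, Theorem \ref{t3} in \S4, and Theorem \ref{t4} in \S5.

\Sec{Summing along curves}

Our reference for descriptive set theory and forcing is \cite{jech}.
We recall that for $n\geq2$ a set of reals is $\Sigma^1_n$ if and
only if it is $\Sigma_{n-1}$ over $\HC$, and that the $\Sigma_{n-1}$
relations on $\HC$ are closed under bounded quantification.

A \emph{covering} is a function $F:\R\times\omega\to\R$ such that for
all $x,y$ there is $k$ with $y=F(x,k)$ or $x=F(y,k)$. The existence
of a covering is one of Sierpi\'nski's equivalents of CH
\cite{sierpinski}. The idea of passing from a covering to rectangles
appears, for $\sigma$-algebras, in Rao \cite{rao}. Here we also need
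to keep the sums finite.

\begin{theorem}\label{t5}
{\rm(ZF)} If there is a covering $F$, then every $f:\R\times\R\to\R$
has a Davies representation. In {\rm ZFC}, if $F$ and $f$ are
$\Sigma^1_n$, $n\geq2$, the representation can be taken to be
$\Sigma^1_n$.
\end{theorem}

\begin{proof}
Put $f_{-1}=0$ and
\begin{align*}
u_{2k}(x)&=F(x,k), & v_{2k}(y)&=y, & f_{2k}(x,y)&=f(x,F(x,k)),\\
u_{2k+1}(x)&=x, & v_{2k+1}(y)&=F(y,k), & f_{2k+1}(x,y)&=f(F(y,k),y).
\end{align*}
Each $f_j$ depends on only one variable, and $f_j(x,y)=f(x,y)$
whenever $u_j(x)=v_j(y)$. Partition $\{(x,y):x\neq y\}$ into a
recursive sequence of rectangles $I_m\times J_m$, for instance the
maximal half-open dyadic squares of side at most $1$ that miss the
diagonal. For $j\in\omega$, $\varepsilon\in\{0,1\}$ and
$(m_i)_{i<j}\in\omega^j$ consider the term
$$
(-1)^\varepsilon f_{j-\varepsilon}(x,y)
\prod_{i<j}\one_{I_{m_i}}(u_i(x))\,\one_{J_{m_i}}(v_i(y)).
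$$
It is a function of $x$ times a function of $y$.

Given $(x,y)$, let $j_0$ be least with $u_{j_0}(x)=v_{j_0}(y)$. All
terms with $j>j_0$ vanish at $(x,y)$. For $j\leq j_0$ the product is
$1$ for exactly one $(m_i)_{i<j}$ and is $0$ for the others. So at
most $2j_0+2$ terms are non-zero, and they add up to
$$
\sum_{j\leq j_0}\bigl(f_j(x,y)-f_{j-1}(x,y)\bigr)=f_{j_0}(x,y)=f(x,y).
$$
Now list the terms recursively. Their factors are obtained uniformly
by composing $F$, $f$ and $\Delta^1_1$ functions, which gives the
second assertion.
\end{proof}

\Sec{Two definable converses}

As in \cite{tw2}, our tool at the second level is the
Mansfield--Solovay theorem. We use it in the following form
\cite[25.23, 25.24]{jech}: if $D\subseteq2^\omega$ is $\Sigma^1_2$ in
a constructible real and $D\not\subseteq L$, then $[T]\subseteq D$
for some perfect tree $T\in L$. The first step of the next proof is
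familiar from the study of Marczewski measurability in \cite{bl}. The
fusion takes place outside $L$, which is why no uniformity is needed.

\begin{lemma}\label{perfect}
If $\R\not\subseteq L$, there is a non-empty perfect set
$P\subseteq2^\omega$ such that $h\res P$ is continuous for every
$\Sigma^1_2$ function $h:\R\to\R$.
\end{lemma}

\begin{proof}
Let $T\in L$ be a perfect tree and let $D\subseteq 2^\omega$ be
$\Delta^1_2$. There is a homeomorphism of $2^\omega$ onto $[T]$ coded
in $L$, so $[T]\not\subseteq L$. Hence the Mansfield--Solovay theorem
applies to $[T]\cap D$ or to $[T]\setminus D$. It gives a perfect
subtree $T'\in L$ of $T$ with $[T']$ contained in $D$ or disjoint
from $D$.

List the $\Delta^1_2$ subsets of $2^\omega$ as $D_0,D_1,\ldots$.
Choose perfect trees $T_s\in L$, $s\in2^{<\omega}$, so that
$T_{s\cat0}$ and $T_{s\cat1}$ are subtrees of $T_s$ with incomparable
stems, and $[T_s]$ is contained in or disjoint from $D_{\lh(s)}$. The
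set $P=\bigcap_k\bigcup_{\lh(s)=k}[T_s]$ is perfect, and each
$D_k\cap P$ is clopen in $P$. If $h$ is $\Sigma^1_2$, then the
preimage under $h$ of a rational interval is $\Delta^1_2$. So
$h\res P$ is continuous.
\end{proof}

We also need a classical consequence of Rolle's theorem; see
\cite[Lemma 3.1]{tw1}.

\begin{lemma}\label{rolle}
If $b_0,\ldots,b_N$ are distinct reals and $c_0,\ldots,c_N$ are not
all zero, then $\sum_{j\leq N}c_je^{zb_j}$ has at most $N$ real
zeros.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
The implication (1)$\Rightarrow$(2) is in \cite[Theorem 2]{tw1}, and
(2)$\Rightarrow$(3)$\Rightarrow$(4) and (2)$\Rightarrow$(5) are
immediate. Suppose $\R\not\subseteq L$, and take $P$ from Lemma
\ref{perfect}. We refute (4) and (5).

Assume (4). Choose $x$ so that $Q=\{(x)_i:i\in\omega\}$ is a dense
subset of $P$. On $P$ we have $\one_Q=\sum_kg_k(x)h_k$. Thus
$\one_Q\res P$ is a pointwise limit of continuous functions, and by
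Baire's theorem it has a point of continuity. This is impossible,
since $Q$ and $P\setminus Q$ are both dense in $P$.

Assume (5). For each $x$ the closed sets
$$
\{y\in P:(\forall k\geq N)\ g_k(x)h_k(y)=0\},\qquad N\in\omega,
$$
cover $P$. So one of them contains a non-empty set $P\cap I$, with
$I$ an open rational interval. Some pair $(N,I)$ works for $N+1$
distinct reals $x_0,\ldots,x_N$. On the infinite set $P\cap I$ the
functions $y\mapsto e^{x_jy}$ then lie in the span of
$h_0,\ldots,h_{N-1}$, so they are linearly dependent there. This
contradicts Lemma \ref{rolle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The increasing enumeration of a strongly $\Delta^1_n$ well-ordering
is a $\Sigma^1_n$ sequence: $x$ is its $\xi$th term if and only if
there are an enumeration of the predecessors of $x$ and an order
isomorphism of them with $\xi$. Together with \cite[Theorem 2]{tw1}
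this gives (1)$\Rightarrow$(2). Clearly (2)$\Rightarrow$(3).

Assume (3), and let $(b_\xi)_{\xi<\omega_1}$ be a $\Sigma^1_n$
sequence. For an increasing tuple $\bar\xi=(\xi_0,\ldots,\xi_N)$ of
countable ordinals, the $N+1$ vectors
$$
w_i=(h_k(b_{\xi_i}))_{k<N}\in\R^N
$$
are linearly dependent. Let $j$ be least such that $w_0,\ldots,w_j$
are dependent, and let $\sum_{i\leq j}c_iw_i=0$ be the unique
relation with $c_j=1$. By Lemma \ref{rolle} the function
$$
p_{\bar\xi}(z)=\sum_{i\leq j}c_ie^{zb_{\xi_i}}
$$
has finitely many real zeros. Let $\varphi(\bar\xi,m)$ be the $m$th
of them, or $0$ if there is none. This real is a $\Delta_1$ function
of $m$, the $b_{\xi_i}$ and the $w_i$. Hence $\varphi$ is
$\Sigma_{n-1}$ over $\HC$.

The function $\varphi$ is onto $\R$. Indeed, given $x$, there is $N$
such that infinitely many $\xi$ satisfy $g_k(x)h_k(b_\xi)=0$ for all
$k\geq N$. If $\bar\xi$ consists of $N+1$ of them, then
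$$
p_{\bar\xi}(x)=\sum_{k<N}g_k(x)\sum_{i\leq j}c_ih_k(b_{\xi_i})=0.
$$
Coding tuples by ordinals, we obtain a $\Sigma_{n-1}$ surjection
$\psi:\omega_1\to\R$. Order the reals by their first occurrence in
$\psi$. This well-ordering has type $\omega_1$. Since
$\alpha\mapsto\psi\res\alpha$ is $\Sigma_{n-1}$, both the ordering
and the relation ``$v$ enumerates the predecessors of $x$'' are
$\Sigma^1_n$. A $\Sigma^1_n$ linear ordering of $\R$ is $\Delta^1_n$,
so (1) holds.

Finally, if $\omega_1^L=\omega_1$, the $<_L$-increasing enumeration
of $\R\cap L$ is a $\Sigma^1_2$ sequence.
\end{proof}

\Sec{Representations without a definable well-ordering}

By Theorem \ref{t5}, Theorem \ref{t3} will follow once we have a
$\Sigma^1_3$ covering in a model of $\mathrm{HOD}=L$ and
$\omega_1=\omega_2^L$. We shall add a cofinal map
$a:\omega\to\omega_1^L$ whose set of finite modifications is
definable. No member of this set will be definable, but every
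non-constructible real will single one out.

The forcing is built in $L$ by Jensen's method \cite{jensen}. Abraham
\cite{abraham} adapted that method to make a collapsing function
definable (see also \cite{kl2}), and Kanovei and Lyubetsky \cite{kl1}
used it to make an $E_0$-class definable without making its members
definable. We combine these two ideas. The additional ingredient is
the separation of names in (T4) below, which gives Lemma \ref{select}.

Throughout this section $\kappa=\omega_1^L$ and $\lambda=\omega_2^L$.
For $b,c\in\kappa^\omega$, $b=^*c$ means that $b$ and $c$ differ in
finitely many places. If $t\in\kappa^{<\omega}$ and $r$ is a sequence
at least as long as $t$, then $t*r$ is $r$ with its first $\lh(t)$
entries replaced by $t$. For a tree $R$, $s\cat R$ is the tree of
initial segments of the sequences $s\cat r$, $r\in R$. We work in $L$
until further notice.

\begin{definition}
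A \emph{condition} is a tree $s\cat R$, where $s\in\kappa^{<\omega}$
and $R\subseteq\kappa^{<\omega}$ is a tree whose first level is
unbounded in $\kappa$. Its \emph{stem} is $s$. Its \emph{copies} are
the conditions $t\cat R$ with $\lh(t)=\lh(s)$. Let
$\PP_0=\{s\cat\kappa^{<\omega}:s\in\kappa^{<\omega}\}$.

A set $\PP\supseteq\PP_0$ of conditions is ordered by inclusion, so
the \emph{extensions} of $T$ are the $S\in\PP$ with $S\subseteq T$.
We call $\PP$ \emph{good} if
\begin{enumerate}[(P1)]
\item $\PP$ is closed under taking copies;
\item if $r\in T\in\PP$, then $T$ has an extension whose stem extends
$r$;
\item any two members of $\PP$ have extensions that are copies of
each other.
\end{enumerate}
\end{definition}

The set $\PP_0$ is good, and so is any increasing union of good sets.
An extension of $s\cat R$ has the form $s\cat u\cat R'$, and by (P1)
it induces an extension $t\cat u\cat R'$ of each copy $t\cat R$. We
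refer to this as extending copies \emph{in parallel}.

\begin{definition}
A \emph{name over} $\PP$ is a map $\tau:\PP\to\kappa^{<\omega}$ such
that $S\subseteq T$ implies $\tau(S)\supseteq\tau(T)$, and every $T$
has two extensions on which $\tau$ takes incomparable values. For
$b\in\kappa^\omega$, possibly outside $L$, put
$$
\tau[b]=\bigcup\{\tau(T):T\in\PP,\ b\in[T]\}.
$$
The name $\tau$ is \emph{remote} if, for all $k<\omega$ and
$\eta<\kappa$, densely many $S$ have the following property:
$\tau(S)$ has an entry $\geq\eta$ at some position $\geq k$, and at
some position $\geq k$ the sequence $\tau(S)$ and the stem of $S$ are
both defined and differ.
\end{definition}

For every name $\tau$ and every $k$, the set
$\{T:\lh(\tau(T))\geq k\}$ is dense.

\head{One step of the construction.}\label{step}
Let $M$ be a transitive model of $\mathrm{ZF}^-$ of size $\kappa$,
and let $\PP\in M$ be good. We build a directed graph with vertex set
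$\kappa$, whose edges are labelled by non-empty members of
$\kappa^{<\omega}$. The label of a path is the concatenation of the
labels of its edges.

Each vertex $\xi$ carries a number $l_\xi$, a tree $R_\xi$, and a
finite set $N_\xi\subseteq M$ of names over $\PP$. For every $t$ of
length $l_\xi$, $t\cat R_\xi$ will be a member of $\PP$ with stem $t$.
We start with $l_0=0$, $R_0=\kappa^{<\omega}$ and $N_0=\emptyset$.

At stage $\xi>0$ we add one or two edges from earlier vertices to
$\xi$, and we may declare one finite sequence \emph{forbidden}. Let
$\delta_\xi<\kappa$ be the least ordinal $\geq\xi$ that is greater
than all entries of labels and forbidden sequences from earlier
stages. An edge from $\nu$ to $\xi$ with label $u$ must satisfy
\begin{equation}\label{edge}
l_\xi=l_\nu+\lh(u),\quad u\cat R_\xi\subseteq R_\nu,\quad
u(0)\geq\delta_\xi,\quad N_\nu\subseteq N_\xi,
\end{equation}
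and two edges into $\xi$ must have labels with different first
entries. Let $B_\xi$ be the set of labels of paths from $0$ to $\xi$.
By induction it is a finite non-empty set of sequences of length
$l_\xi$.

Each stage performs one of the tasks below. In them $\nu,\nu_0,\nu_1$
are earlier vertices and $t$ has length $l_\nu$. There are $\kappa$
tasks, and we arrange that each is performed at unboundedly many
stages.

In (T1)--(T3) we add a single edge, from $\nu$. First use (P2) to
extend $t\cat R_\nu$ so that the entry of the stem following $t$ is at
least $\delta_\xi$. Then extend further as the task requires. Writing
the result as $S=t\cat u\cat R_\xi$, with stem $t\cat u$, defines
$u$, $l_\xi$ and $R_\xi$. Except in (T2), put $N_\xi=N_\nu$.

\begin{enumerate}[(T1)]
\item Given $\nu$, $t$ and a predense $D\subseteq\PP$ in $M$, make
$S$ an extension of a member of $D$.

\item Given $\nu$, $t$ and a name $\tau\in M$, put
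$N_\xi=N_\nu\cup\{\tau\}$.

\item Given $\nu$, $t$, a remote name $\tau\in M$ and
$t'\in\kappa^{<\omega}$, choose $S$ so that $r=t'*\tau(S)$ is
defined, has an entry $\geq\delta_\xi$, and differs from $t\cat u$ at
a position $\geq l_\nu$ where both are defined. Declare $r$
forbidden.

\item Given $\nu_0$ and $\nu_1$, possibly equal, put
$N_\xi=N_{\nu_0}\cup N_{\nu_1}$. Add edges from $\nu_0$ and $\nu_1$,
with labels $u_0$ and $u_1$, so that
$$
\tau(s_0\cat u_0\cat R_\xi)\ \text{ and }\ \tau(s_1\cat u_1\cat R_\xi)
\ \text{ are incomparable}
$$
for all $\tau\in N_\xi$, $s_0\in B_{\nu_0}$ and $s_1\in B_{\nu_1}$.
\end{enumerate}

To carry out (T4), take the two finite families
$\{s\cat R_{\nu_i}:s\in B_{\nu_i}\}$, $i=0,1$, and extend each of
them in parallel. First give them distinct next entries
$\geq\delta_\xi$. Then treat the finitely many triples
$(\tau,s_0,s_1)$ in turn. Let $S_i$ be the current condition
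belonging to $s_i$ in the $i$th family. Take two extensions of $S_0$
with incomparable $\tau$-values, and an extension of $S_1$ whose
$\tau$-value is longer than both. This last value is incomparable
with one of the first two, and we pass to the corresponding pair of
extensions. When all triples have been treated, apply (P3) to one
member of each family. This gives the common $l_\xi$ and $R_\xi$.

When the graph is complete, let $U_\nu$ be the tree of initial
segments of labels of finite paths starting at $\nu$. Put
$$
U=U_0,\qquad \UU=\{t\cat U_\nu:\nu<\kappa,\ \lh(t)=l_\nu\},\qquad
\PP'=\PP\cup\UU.
$$
By \eqref{edge} we have $U_\nu\subseteq R_\nu$. If $w$ labels a path
from $\nu$ to $\xi$, then $w\cat U_\xi\subseteq U_\nu$. In particular
every member of $\UU$ has a copy contained in $U$.

The label of an edge into $\xi$ begins with an ordinal in
$[\delta_\xi,\delta_{\xi+1})$ and has all its entries below
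$\delta_{\xi+1}$. These intervals are disjoint. Hence an edge is
determined by the first entry of its label, and every branch of $U$
is the label of a unique infinite path from $0$. We also obtain:
\begin{itemize}
\item[$(*)$] If $w$ labels a path from $0$ and position $m$ of $w$
lies on an edge into $\xi$, then
$\max_{i\leq m}w(i)\in[\delta_\xi,\delta_{\xi+1})$.
\end{itemize}

\begin{lemma}\label{dense}
$\PP'$ is good and $\UU$ is dense in it. Moreover:
\begin{enumerate}[\rm(a)]
\item Every predense $D\subseteq\PP$ in $M$ is predense in $\PP'$.
\item For each name $\tau\in M$ over $\PP$, the conditions
$t\cat U_\xi\in\UU$ with $\tau\in N_\xi$ are dense in $\PP'$.
\item For each remote name $\tau\in M$ over $\PP$ and each $t'$, the
conditions $t\cat U_\xi\in\UU$ for which $t'*\tau(t\cat R_\xi)$ is
defined and not in $U$ are dense in $\PP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex has edges to unboundedly many vertices, so the members of
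$\UU$ are conditions. Properties (P1) and (P2) are clear. For
$T\in\PP$, the set of copies of extensions of $T$ belongs to $M$ and
is dense by (P3). Applying (T1) to this set and passing to a copy, we
find a member of $\UU$ contained in $T$. So $\UU$ is dense. Now (T4)
gives (P3) for $\PP'$, (T1) gives (a), and (T2) gives (b).

For (c) we show that a sequence $r$ forbidden at stage $\xi$ is not
in $U$. We use the notation of (T3). The largest entry of $r$ lies in
$[\delta_\xi,\delta_{\xi+1})$. If $r$ were an initial segment of the
label of a path from $0$, then by $(*)$ its last position would lie
on the only edge into $\xi$. So $r\subseteq s\cat u$ for some
$s\in B_\nu$. But $s\cat u$ agrees with $t\cat u$ from position
$l_\nu$ on, contrary to the choice of $r$.
\end{proof}

The next lemma holds in every extension of $L$.

\begin{lemma}\label{finite}
Let $b\in[U]$ be unbounded in $\kappa$. Suppose that
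$b\in[t\cat U_\xi]$, where $\lh(t)=l_\xi$, that $\tau\in N_\xi$, and
that $\tau[b]=x\in\kappa^\omega$. Then only finitely many $c\in[U]$
satisfy $c=^*b$ and $\tau[c]=x$.
\end{lemma}

\begin{proof}
Let $c\in[U]$ and $c=^*b$. As $b$ is unbounded,
$\max_{i\leq m}b(i)=\max_{i\leq m}c(i)$ for all large $m$. By $(*)$
the paths of $b$ and $c$ eventually visit the same vertices. Since
$c=^*b$, they eventually use the same edges. Applying this to $s*b$
with $s\in B_\xi$, whose path visits $\xi$, we see that the path of
$b$ visits a vertex $\zeta$ with $\tau\in N_\zeta$.

Now suppose also that $c\neq b$ and $\tau[c]=x$. Let $\rho$ be the
first vertex from which on the two paths coincide. They enter $\rho$
by different edges. If $\rho>\zeta$, then $\tau\in N_\rho$, and by
(T4) the sequences $\tau((b\res l_\rho)\cat R_\rho)$ and
$\tau((c\res l_\rho)\cat R_\rho)$ are incomparable. This is
impossible, since $b$ and $c$ are branches of these respective
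conditions, so that both sequences are contained in $x$. Thus
$\rho\leq\zeta$, and $c=s*b$ for some $s$ in the finite set
$B_\zeta$.
\end{proof}

\head{The forcing.}
We define good sets $\PP_\alpha$ of size $\kappa$ for
$\alpha<\lambda$, starting from $\PP_0$ and taking unions at limits.
Let $M_\alpha$ be the least level of $L$ that satisfies
$\mathrm{ZF}^-$ and contains $\kappa$, an injection of $\alpha$ into
$\kappa$, and the sequence of all objects constructed before step
$\alpha$, including the earlier models. Apply \ref{step} to
$M_\alpha$ and $\PP_\alpha$, always making the $<_L$-least choice.
Let $\PP_{\alpha+1}$ be the resulting $\PP'$ and $U^\alpha$ the
resulting tree $U$. The steps of this recursion are absolute for
levels of $L$ satisfying $\mathrm{ZF}^-$ that contain them. So the map
$\alpha\mapsto(M_\alpha,\PP_\alpha,U^\alpha)$ is $\Sigma_1$ over
$L_\lambda$ in the parameter $\kappa$. From now on
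$\PP=\bigcup_{\alpha<\lambda}\PP_\alpha$.

\begin{lemma}\label{reflect}
\begin{enumerate}[\rm(a)]
\item A predense subset of $\PP_\alpha$ that belongs to $M_\alpha$ is
predense in $\PP$.
\item If $\tau$ is a name over $\PP$, then for club many
$\alpha<\lambda$ the map $\tau\res\PP_\alpha$ belongs to $M_\alpha$
and is a name over $\PP_\alpha$, remote if $\tau$ is.
\item $\PP$ has the $\lambda$-chain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the models increase, (a) follows by induction from Lemma
\ref{dense}(a).

Let $X$ be a name over $\PP$ or a maximal antichain of $\PP$. Club
many $\alpha$ have the form $H\cap\lambda$, where
$H\prec L_{\omega_3}$ has size $\kappa$, includes $\kappa+1$, and
contains $X$ and $(\PP_\beta)_{\beta<\lambda}$. Then
$H\cap\PP=\PP_\alpha$. The transitive collapse of $H$ is a level of
$L$ in which $\alpha$ is the cardinal successor of $\kappa$, so it is
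included in $M_\alpha$. The collapse fixes each member of
$\PP_\alpha$, and sends $\PP$ to $\PP_\alpha$ and $X$ to its
restriction to $\PP_\alpha$. By elementarity this proves (b). If $X$
is a maximal antichain, then $X\cap\PP_\alpha$ is predense in $\PP$
by (a). So $X\subseteq\PP_\alpha$, which proves (c).
\end{proof}

\head{The generic extension.}\label{ext}
Let $G$ be $\PP$-generic over $L$, and let $a$ be the union of the
stems of its members. By (P2), $a\in\kappa^\omega$ is unbounded. Also
by (P2), for each $T\in\PP$ densely many conditions either extend $T$
or have their stem outside $T$. Hence $G=\{T\in\PP:a\in[T]\}$ and
$L[G]=L[a]$. We now work in $L[a]$. Here $\kappa$ is countable, and
$\omega_1=\lambda$ by the chain condition. Let
$$
A=\{b\in\kappa^\omega:b=^*a\},
$$
a countable set. If $\lh(t)=\lh(t')$, replacing $t$ by $t'$ is an
isomorphism between the parts of $\PP$ below $t\cat\kappa^{<\omega}$
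and $t'\cat\kappa^{<\omega}$. So every $b\in A$ is the generic
sequence of a $\PP$-generic filter, and $L[b]=L[a]$.

The dense sets in Lemma \ref{dense}(b) and (c) for step $\alpha$, and
the set $\UU$ of that step, belong to $M_{\alpha+1}$. By Lemma
\ref{reflect}(a) they are predense in $\PP$, so the filter of each
$b\in A$ meets them. In particular
\begin{equation}\label{meets}
A\cap[U^\alpha]\neq\emptyset\qquad\text{for all }\alpha<\lambda.
\end{equation}

If $b\in A$ and $x\in\kappa^\omega\setminus L$, then $x=\tau[b]$ for
some name $\tau\in L$ over $\PP$. If $x$ is unbounded and not in $A$,
then $\tau$ can be taken to be remote. To see this, choose an ordinary
forcing name $\dot x$ whose value under the filter of $b$ is $x$. We
may assume that the stated properties of $x$ are forced by every
condition, since where they fail we can use the sequence
$m\mapsto\dot a(m)+1$ instead. Let $\tau(T)$ be the longest initial
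segment of $\dot x$ decided by $T$. This $\tau$ is as required.

Finally, if $\alpha$ is as in Lemma \ref{reflect}(b), then
$(\tau\res\PP_\alpha)[b]=\tau[b]$, because the sets
$\{T\in\PP_\alpha:\lh(\tau(T))\geq k\}$ are predense in $\PP$ by
Lemma \ref{reflect}(a).

\begin{lemma}\label{orbit}
A sequence $x\in\kappa^\omega$ belongs to $A$ if and only if it is
unbounded and for every $\alpha<\lambda$ there is $t'$ with
$t'*x\in[U^\alpha]$. Hence $A$ is $\Pi_1$ over $\HC$ in the parameter
$\kappa$.
\end{lemma}

\begin{proof}
One direction is \eqref{meets}. Suppose $x\notin A$ is unbounded. By
\ref{ext} and Lemma \ref{reflect}(b) there are $\alpha$ and a remote
name $\tau\in M_\alpha$ over $\PP_\alpha$ with $\tau[a]=x$. Fix $t'$.
In the notation of step $\alpha$, Lemma \ref{dense}(c) gives $t$ and
$\xi$ such that $a\in[t\cat U_\xi]\subseteq[t\cat R_\xi]$ and
$t'*\tau(t\cat R_\xi)\notin U^\alpha$. This sequence is an initial
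segment of $t'*x$, so $t'*x\notin[U^\alpha]$.
\end{proof}

\begin{lemma}\label{select}
For every $x\in2^\omega\setminus L$ there are $\alpha<\lambda$ and a
name $\tau\in M_\alpha$ over $\PP_\alpha$ such that
$$
Z(x,\alpha,\tau)=\{c\in A\cap[U^\alpha]:\tau[c]=x\}
$$
is finite and non-empty.
\end{lemma}

\begin{proof}
For each $b\in A$ choose a name $\tau_b\in L$ over $\PP$ with
$\tau_b[b]=x$. Since $A$ is countable and $\lambda=\omega_1$, some
$\alpha$ satisfies Lemma \ref{reflect}(b) for all the $\tau_b$. By
\eqref{meets} pick $b\in A\cap[U^\alpha]$, and let
$\tau=\tau_b\res\PP_\alpha$. Then $b\in Z(x,\alpha,\tau)$. The filter
of $b$ meets the set in Lemma \ref{dense}(b) for step $\alpha$, so
Lemma \ref{finite} shows that $Z(x,\alpha,\tau)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first prove (2). For $T\in\PP$, the copies of extensions of $T$
are dense, so $A\cap[T]\neq\emptyset$. Every member of $A$ is generic
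and generates $L[a]$. Therefore a sentence with ordinal parameters
holds in $L[a]$ if and only if some condition forces it. It follows
that every ordinal definable set of ordinals is in $L$. So
$\mathrm{HOD}=L$, and there are only countably many ordinal definable
reals.

For (1), by Theorem \ref{t5} it is enough to find a $\Sigma^1_3$
covering. Using a $\Delta^1_1$ bijection, we may work on $2^\omega$
instead of $\R$. For each $x\in2^\omega$ we define a countable set
$C_x\subseteq 2^\omega$ and a surjection $F(x,\cdot):\omega\to C_x$.

If $x\in L$, let $C_x=\{y\in2^\omega\cap L:y\leq_Lx\}$, and let
$F(x,\cdot)$ be the $<_L$-least surjection onto it.

If $x\notin L$, let $\alpha(x)$ be the least $\alpha$ as in Lemma
\ref{select}, and let $\tau_x$ be the $<_L$-least suitable name for
it. Let $a_x$ be the lexicographically least member of
$Z(x,\alpha(x),\tau_x)$. Let $C_x$ consist of $2^\omega\cap L$
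together with all members of $2^\omega$ of the form $\tau[c]$, where
$c\in A$ and $\tau\in M_\beta$ is a name over $\PP_\beta$ for some
$\beta\leq\alpha(x)$. This set is countable in $L[a]=L[a_x]$. Let
$F(x,\cdot)$ be the first surjection onto it in the canonical
well-ordering of $L[a_x]$.

For any $x$ and $y$ we have $x\in C_y$ or $y\in C_x$. This is clear
if one of them is constructible. Otherwise $\alpha(x)\leq\alpha(y)$
implies $x\in C_y$. So $F$ is a covering.

It remains to compute the complexity of $F$. Given $\kappa$ and any
$b\in A$, the sets $2^\omega\cap L=2^\omega\cap L_\kappa$ and
$A=\{t*b:t\in\kappa^{<\omega}\}$ are obtained by $\Sigma_1$
operations. Each of $\alpha(x)$, $\tau_x$, $a_x$, $C_x$ and
$F(x,\cdot)$ is then a $\Sigma_1$ function of $x$, $\kappa$ and $b$,
whose value does not depend on $b$. (By condensation, the chosen
surjection appears at a countable level of $L$ or $L[a_x]$.) Thus for
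some $\Sigma_1$ formula $\chi$ we have, over $\HC$,
$$
F(x,k)=y\iff(\exists\kappa)(\exists b)\,
\bigl[\kappa=\omega_1^L\wedge b\in A\wedge\chi(x,k,y,\kappa,b)\bigr].
$$
The statement $\kappa=\omega_1^L$ is the conjunction of a $\Sigma_1$
and a $\Pi_1$ formula, and $b\in A$ is $\Pi_1$ in $\kappa$ by Lemma
\ref{orbit}. So $F$ is $\Sigma_2$ over $\HC$, that is, $\Sigma^1_3$.
\end{proof}

\begin{remark}
By \cite[\S3.1]{tw2}, a $\Sigma^1_2$ covering exists only if
$\R\subseteq L$. The model above shows that a $\Sigma^1_3$ covering
need not yield any definable well-ordering.
\end{remark}

\Sec{A model without choice}

We now prove Theorem \ref{t4}. Results of the same kind are known for
other consequences of choice, such as Hamel bases \cite{bswy}. We add
a covering by finite conditions and then use a homogeneity argument
in the manner of Solovay \cite{solovay}. In this section reals are
subsets of $\omega$. A \emph{real name} for a forcing $\QQ$ is a set
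$\sigma\subseteq\omega\times\QQ$, whose value under $G$ is
$\{k:(\exists p\in G)\,(k,p)\in\sigma\}$.

\head{The iteration.}
Work in $L$, with $\theta$ inaccessible. Let $\Gamma$ be the group of
finite subsets of $\theta\times\omega$ under symmetric difference. By
recursion on $\xi\leq\theta$ we define a finite support iteration
$\QQ_\xi$ and an action of $\Gamma$ on it.

Given $\QQ_\xi$, let $K_\xi$ be the set of all $\gamma\sigma$, where
$\gamma\in\Gamma$ and $\sigma\in L_\xi$ is a real name for $\QQ_\xi$.
In the extension, let $Y_\xi$ be the set of values of the names in
$K_\xi$, and let $X_\xi=Y_\xi\setminus\bigcup_{\eta<\xi}Y_\eta$. The
sets $K_\xi$ and $Y_\xi$ increase with $\xi$.

The $\xi$th coordinate of a condition $p$ is a pair $(s,e)$. Here $s$
is a finite partial function from $\omega$ to $2$, and $e$ is a
finite subset of $K_\xi\times\omega\times K_\xi$. We require
$p\res\xi$ to force that the value of $e$ is a partial function from
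$X_\xi\times\omega$ to $Y_\xi$. All but finitely many coordinates are
$(\emptyset,\emptyset)$, and these are omitted. A stronger condition
is one that is larger in every coordinate. An element
$\gamma\in\Gamma$ acts on the $\xi$th coordinate by switching $s(k)$
whenever $(\xi,k)\in\gamma$, and by replacing each name $\sigma$ in
$e$ with $\gamma\sigma$. The sets $K_\eta$ are $\Gamma$-invariant, so
by induction $\gamma$ acts as an automorphism.

Let $G$ be $\QQ_\theta$-generic over $L$, and put
$G_\xi=G\cap\QQ_\xi$. By density, stage $\xi$ adds a Cohen real and,
for every $x\in X_\xi$, a surjection $F(x,\cdot):\omega\to Y_\xi$.
The canonical name $\dot F$ for $F$ is fixed by $\Gamma$.

The action of $\gamma$ on $\QQ_\xi$ depends only on
$\gamma\cap(\xi\times\omega)$. By induction, $\QQ_\xi$ and $K_\xi$
therefore have hereditary size at most $|\xi|+\aleph_0$. Let
$\beta\leq\theta$ be regular and uncountable in $L$. As supports are
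finite, $\QQ_\beta$ has the $\beta$-chain condition. So each real of
$L[G_\beta]$ has a real name in $L_\beta$, and
\begin{equation}\label{catch}
\mathcal P(\omega)\cap L[G_\beta]=\bigcup_{\xi<\beta}Y_\xi.
\end{equation}
Taking $\beta=\theta$, we see that $F$ is a covering in $L[G]$.

\begin{lemma}\label{homog}
In $L$, let $\beta<\theta$ be regular and uncountable, and let
$\beta\leq\xi\leq\theta$. If $p,q\in\QQ_\xi$ have compatible
restrictions to $\beta$, then $\gamma p$ is compatible with $q$ for
some finite $\gamma\subseteq[\beta,\xi)\times\omega$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. The case $\xi=\beta$ is trivial, and limit
cases follow from the finiteness of supports. Let
$p,q\in\QQ_{\xi+1}$, with $p(\xi)=(s,e)$ and $q(\xi)=(s',e')$. Put
$\bar p=p\res\xi$ and $\bar q=q\res\xi$.

Let $\sigma$ and $\sigma'$ be first coordinates of triples in $e$ and
$e'$ respectively. We may assume $\bar p\res\beta=\bar q\res\beta$.
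The condition $\bar p$ forces $\sigma\in X_\xi$, and hence
$\sigma\notin L[G_\beta]$ by \eqref{catch}. So there are $k$ and two
extensions of $\bar p$ that have the same restriction $r$ to $\beta$
and decide ``$k\in\sigma$'' differently; otherwise the value of
$\sigma$ could be computed from $G_\beta$. Replace $\bar q$ by an
extension that decides ``$k\in\sigma'$'' and whose restriction to
$\beta$ extends $r$. Replace $\bar p$ by that one of its two
extensions which gives the opposite answer. The restrictions to
$\beta$ remain compatible. Repeat this for all the finitely many
pairs $(\sigma,\sigma')$.

The inductive hypothesis now gives
$\gamma\subseteq[\beta,\xi)\times\omega$ and a common extension of
$\gamma\bar p$ and $\bar q$. This extension forces
$\gamma\sigma\neq\sigma'$ for all the pairs. So it forces that the
value of $\gamma e\cup e'$ is a partial function from
$X_\xi\times\omega$ to $Y_\xi$. Finally, add to $\gamma$ the pairs
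$(\xi,k)$ for which $s(k)$ and $s'(k)$ are defined and different.
This does not alter its action on $\QQ_\xi$ or $K_\xi$, and it makes
$\gamma p$ compatible with $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\mathcal N=L(\R)[F]$, formed in $L[G]$. It contains all reals of
$L[G]$, and each of its non-empty sets is an image of $\alpha\times\R$
in $\mathcal N$ for some ordinal $\alpha$. So
$\mathcal N\models\mathrm{ZF+DC}$. By Theorem \ref{t5}, every
function $\R\times\R\to\R$ in $\mathcal N$ has a Davies
representation in $\mathcal N$.

Let $z\in\mathcal N$ be a set of ordinals. It is definable in $L[G]$
from $F$, ordinals and a real, and this real lies in $L[G_\beta]$ for
some $\beta$ as in Lemma \ref{homog}. The automorphisms provided by
that lemma fix $\dot F$ and all $\QQ_\beta$-names. Hence, if $p$
forces a sentence about these names and ordinals, then no extension
of $p\res\beta$ forces its negation. It follows that
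$z\in L[G_\beta]$.

The reals of $L[G_\beta]$ are countable in $\mathcal N$. Indeed, if
$c$ is the Cohen real added at stage $\beta$, then by \eqref{catch}
they all lie in the range of $F(c,\cdot)$. Every function
$\omega_1\to\R$ is coded by a set of ordinals, so in $\mathcal N$
every such function has countable range.

Conversely, assume ZF + DC and that there is no injection
$\omega_1\to\R$. Then $\omega_1$ is regular and
$\omega_1^{L[x]}<\omega_1$ for every real $x$. So $\omega_1$ is
inaccessible in $L$.
\end{proof}

We have not been able to combine Theorems \ref{t3} and \ref{t4}.

\begin{question}
Is it consistent with ZFC that every projective function has a
projective Davies representation while $\R$ has no projective
well-ordering, real parameters being allowed throughout?
\end{question}

Theorem \ref{t2} relativizes to any real, so $\omega_1$ would have to
be inaccessible in $L$ in such a model.

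\begin{question}
Let $n\geq3$. If each $\Sigma^1_n$ function has a $\Sigma^1_n$ Davies
representation, must there be a $\Sigma^1_n$ covering?
\end{question}

\end{document}
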